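# A DiPerna–Lions theorem for the noise fields of rough transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transport equations driven by a weakly geometric $p$-rough path, for any $p\ge1$. The known uniqueness theorems for weak solutions require noise fields with $\lfloor p\rfloor+1$ bounded derivatives. We prove that $p$ integrable derivatives suffice. In particular, the equation is well posed in $L^\infty$ for bounded divergence-free fields in $W^{p,1}$, which may be discontinuous. We also prove an $L^q$ version. For every non-integer $p$, a planar counterexample shows that our regularity condition is sharp up to a power of a logarithm.

## 1. Introduction

Consider
$$df+\sum_{i=1}^\ell V_i\cdot\nabla f\,d\mathbf X^i=0\qquad\text{on }[0,T]\times\mathbb R^d, \tag{1}$$
where $\mathbf X$ is a continuous weakly geometric rough path of finite $p$-variation. Throughout, $N=\lfloor p\rfloor$ and $M=N+1$.

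### Previous results

Bailleul and Gubinelli [BG] proved that (1) is well posed in $L^2$ and in $L^\infty$ when $2\le p<3$ and $V\in C_b^3$. They also proved that bounded solutions are renormalized if $V,\operatorname{div}V\in C^2_b$ and $\nabla^3V\in L^1$.

Bellingeri, Djurdjevac, Friz and Tapia [BDFT] treated all $p$, for fields with $2N+1$ bounded derivatives. Galeati, Leahy and Nilssen [GLN] added a DiPerna–Lions drift, for $2\le p<3$ and divergence-free $V\in C^3_b$.

The strongest result I know for general $p$ is that of Nilssen and Vean [NV]. They prove existence in $L^2$ when $V,\operatorname{div}V\in W^{N,\infty}$, and uniqueness when $V\in W^{N+1,\infty}$. They also allow a drift and drivers that are not of product form.

For individual trajectories, Davie [Da] proved uniqueness for $V\in C^p$, $p<3$, and showed that this exponent is sharp.

### Statement of the results

A *control* is a continuous superadditive function $\omega(s,t)\ge0$ vanishing on the diagonal. An example is $\omega_{\mathbf X}(s,t)=\|\mathbf X\|^p_{p\text{-var};[s,t]}$. For a word $w=i_1\dots i_k$, let $X^w_{st}$ be the corresponding iterated integral, with $i_1$ at the earliest time. Put
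$$L_i\psi=\operatorname{div}(V_i\psi),\qquad L_w=L_{i_1}\cdots L_{i_k}.$$
For the empty word, $X^w=1$ and $L_w$ is the identity.

Let $1<q\le\infty$, with conjugate exponent $q'$. We say that $V$ satisfies $(\mathrm A_q)$ if one of the following holds:

- **(a)** $\operatorname{div}V_i=0$ and $V_i\in W^{N,\infty}+(W^{N,q'}\cap L^\infty)$ for all $i$;
- **(b)** $V_i,\operatorname{div}V_i\in W^{N,\infty}$ for all $i$.

Set $\|\psi\|_E=\|\psi\|_{W^{M,q'}}+\|\psi\|_{W^{1,\infty}}$, and let $B_R$ be the open ball of radius $R$.

**Definition.** An *$L^q$-solution* is a path with $\|f\|:=\sup_t\|f_t\|_q<\infty$ such that, for some control $\omega$ and constants $C_R$, the remainder
$$f^\natural_{st}(\psi)=\langle f_t,\psi\rangle-\sum_{|w|\le N}X^w_{st}\langle f_s,L_w\psi\rangle$$
satisfies $|f^\natural_{st}(\psi)|\le C_R\,\omega(s,t)^{M/p}\|\psi\|_E$ for all $R$ and all $\psi\in C_c^\infty(B_R)$.

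This class contains the solutions of [BG]. In case (b), replacing $E$ by $W^{M,q'}$ or by $W^{M,\infty}$ does not change it (see Section 3).

Let $\Delta_hV=V(\cdot+h)-V$. Our regularity condition is:

**(U)** The family $\{|h|^{-p}\Delta_h^MV:0<|h|\le1\}$ is uniformly integrable on every ball.

For bounded $V$, this holds if $V\in W^{p,1}_{\rm loc}$, because the family then tends to zero in $L^1_{\rm loc}$ as $h\to0$. It also holds if $V\in B^p_{r,\infty,\rm loc}$ for some $r>1$, and so for $V\in C^p$.

**Theorem 1.** *Let $p\ge1$ and assume $(\mathrm A_\infty)$ and (U).*

1. *Every $f_0\in L^\infty$ is the initial value of exactly one $L^\infty$-solution.*
2. *There are almost everywhere invertible maps $\Phi_t$, changing Lebesgue measure by bounded factors, such that every solution satisfies $f_t=f_0\circ\Phi_t^{-1}$. In particular, $H(f)$ is a solution for every locally bounded Borel function $H$.*
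3. *Let $V^k$ satisfy $(\mathrm A_\infty)$ uniformly and (U) for each $k$, with $V^k\to V$ in $L^1_{\rm loc}$. Let $\mathbf X^k\to\mathbf X$ pointwise, with all $\omega_{\mathbf X^k}$ bounded by one control. Let $f^k_0\to f_0$ in $L^1_{\rm loc}$, with a uniform $L^\infty$ bound. Then $f^k_t\to f_t$ in $L^1_{\rm loc}$ for every $t$.*

**Theorem 2.** *Let $1<q<\infty$. Assume $(\mathrm A_\infty)$, $(\mathrm A_q)$ and $V\in B^p_{q',1,\rm loc}$. Then $f_0\circ\Phi_t^{-1}$ is the unique $L^q$-solution starting from $f_0\in L^q$.*

**Theorem 3.** *Let $p>1$ be a non-integer. There exist a $1/p$-Hölder weakly geometric rough path and four divergence-free fields on $\mathbb R^2$ with the following properties. The fields belong to $C_b^\beta$ for all $\beta<p$, and*
$$\|\Delta^M_hV\|_\infty\le C|h|^p\log^C(2/|h|)\qquad(|h|\le1).$$
*There is a nonzero $f$ with $f_0=0$ which is an $L^q$-solution for every $1<q\le\infty$.*

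Compared with the uniqueness theorems above, both the number of derivatives and their integrability are lowered. In case (b), which is the known existence hypothesis, uniqueness in $L^2$ needs only $V\in H^s_{\rm loc}$ for some $s>p$. In case (a), existence also goes beyond those papers. For example, if $d>p$ and $\chi$ is a smooth cutoff equal to $1$ near $0$, Theorem 1 covers the discontinuous field $\chi(|x|)(-x_2,x_1,0,\dots,0)/|x|$.

We do not treat an additional irregular drift, non-product drivers, or systems.

### Method

We compare an arbitrary weak solution with smooth flows, mollifying $V$ at scale $|I|^{1/p}$ on each time interval $I$. The main estimate, Lemma 7, bounds the separation of any two approximate orbits. A dynamic programming construction turns this estimate into test functions.

The logarithmic separation estimate is modelled on the approach of Crippa and De Lellis [CD] to the theory of DiPerna and Lions [DL]. The iteration over scales is related to Davie's endpoint argument [Da]. For an Osgood extension of the classical theory, see [DF]. Geodesic approximation comes from Friz and Victoir [FV], and the idea of testing against Lipschitz functions adapted to a non-Lipschitz flow appears in [CC]. The counterexample emulates a mixing cascade in the spirit of [De, CCS].

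## 2. One step

Unless indicated otherwise, constants $C$ depend only on $p,q,d,\ell$ and the norms in $(\mathrm A_q)$. We fix a small $\kappa>0$ in terms of the same data. In expressions $C\kappa$, the constant $C$ does not depend on $\kappa$.

We use two standard facts [FV, Chapters 7–9].

**(R1)** The rough path $\mathbf X$ has a canonical extension to level $M$. For each $I=[s,t]$ there is a Lipschitz path $x^I$, of length at most $C_*\omega_{\mathbf X}(s,t)^{1/p}$, whose iterated integrals are $X^w_{st}$ for $|w|\le M$. If $I$ is split into consecutive intervals $I_1,I_2$, Chen's relation shows that the concatenation of $x^{I_1}$ and $x^{I_2}$ has these same iterated integrals.

**(R2)** The rough path $\mathbf X$ is a uniform limit of lifts of continuous bounded variation paths $X^k$, with all $\omega_{\mathbf X^k}$ bounded by one control.

### Mollification and products

Take a probability density $\eta\in C_c^\infty(B_{1/M})$ and set
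$$K_\varepsilon u=u-(-1)^M\int\Delta^M_{\varepsilon h}u\;\eta(h)\,dh,\qquad V^\varepsilon=K_\varepsilon^2V\qquad(0<\varepsilon\le1).$$
The operator $K_\varepsilon$ is convolution with a rescaled smooth kernel supported in $B_\varepsilon$. For $1\le k\le M$ there is a probability measure $\pi$ on $B_\varepsilon$ such that
$$|u-K_\varepsilon u|\le C\varepsilon^k\,\pi*|\nabla^ku|. \tag{2}$$

Write $\mathbf V=(V,\operatorname{div}V)$ and $\mathcal L^a=L^{q'N/a}+L^\infty$ for $0\le a\le N$. The Gagliardo–Nirenberg inequality
$$\|\nabla^au\|_{q'N/a}\le C\|u\|_\infty^{1-a/N}\|\nabla^Nu\|_{q'}^{a/N}$$
gives $\|\nabla^a\mathbf V\|_{\mathcal L^a}\le C$. Applying it to $\nabla\psi$ and using Hölder's inequality, we obtain
$$\|u_1\cdots u_k\nabla^b\psi\|_{q'}\le C\|\psi\|_E\prod_i\|u_i\|_{\mathcal L^{a_i}}\quad\text{if }\sum_i a_i+(b-1)_+\le N. \tag{3}$$

For $|w|=k\ge1$, the Leibniz rule expresses $L_w\psi$ as a sum of terms
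$$\nabla^{a_1}\mathbf V\cdots\nabla^{a_k}\mathbf V\,\nabla^b\psi,\qquad \sum_i a_i+(b-1)_+\le k-1.$$
So $L_w\psi\in L^{q'}$, and the definition of solution makes sense. For $a<k\le N$, (2) bounds $\nabla^a(\mathbf V^\varepsilon-\mathbf V)$ in $\mathcal L^{a+M-k}$ by $C\varepsilon^{M-k}$. Hence the operators $L^\varepsilon_w$ built from $V^\varepsilon$ satisfy
$$\begin{aligned}\|L^\varepsilon_w\psi\|_{q'}&\le C\|\psi\|_E&&(|w|\le M),\\ \|(L^\varepsilon_w-L_w)\psi\|_{q'}&\le C\varepsilon^{M-|w|}\|\psi\|_E&&(|w|\le N).\end{aligned} \tag{4}$$

**Lemma 1.** *Let $x$ be a path of length at most $2\kappa\varepsilon$, with iterated integrals $x^w$. Let $\phi$ be the flow map of $dy=V_i^\varepsilon(y)\,dx^i$, and put $P\psi=(\psi\circ\phi)\det\nabla\phi$. Then $P$ has norm at most $e^{C\kappa}$ on each of $L^\infty$, $W^{1,\infty}$ and $E$. Moreover,*
$$\Big\|P\psi-\sum_{|w|\le N}x^wL_w\psi\Big\|_{q'}\le C\varepsilon^M\|\psi\|_E. \tag{5}$$

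*Proof.* Parametrize $x$ by $[0,1]$, and let $P_{st}$ correspond to $x|_{[s,t]}$. Since the divergence is bounded, $P_{st}$ has norm at most $e^{C\kappa}$ on every Lebesgue space.

The function $\psi_s=P_{s1}\psi$ solves $d\psi_s=-L_i^\varepsilon\psi_s\,dx^i_s$. Its derivatives of order at most $M$ solve the same equation with source terms
$$\nabla^{a+1}\mathbf V^\varepsilon\,\nabla^b\psi_s,\qquad a+(b-1)_+\le N.$$
We have $\|\nabla^{a+1}\mathbf V^\varepsilon\|_{\mathcal L^a}\le C/\varepsilon$. By (3), the sources are bounded in $L^{q'}$ by $C\varepsilon^{-1}\|\psi_s\|_E$. For first derivatives they are also bounded in $L^\infty$ by $C\varepsilon^{-1}\|\psi_s\|_{W^{1,\infty}}$. Gronwall's lemma gives the norm bounds.

Iterating $dP_{0t}\psi=P_{0t}L^\varepsilon_i\psi\,dx^i_t$ gives
$$P\psi=\sum_{|w|\le N}x^wL_w^\varepsilon\psi+\sum_{w=i_1\dots i_M}\int_{t_1<\dots<t_M}P_{0t_1}L_w^\varepsilon\psi\,dx^{i_1}_{t_1}\cdots dx^{i_M}_{t_M}. \tag{6}$$
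Now (5) follows from (4). ∎

## 3. A priori bound and existence

Call $[a,b]$ *short* if $T_0:=(C_*/\kappa)^p\omega_{\mathbf X}(a,b)<1$. Given a solution with control $\omega$, use on a short interval the new time
$$\tau(t)=(C_*/\kappa)^p\omega_{\mathbf X}(a,t)+\varepsilon\,(\omega(a,t)+t-a).$$
By the choice of $\varepsilon>0$, the total time can be any number in $(T_0,1]$. By superadditivity, in the new time,
$$\operatorname{length}(x^I)\le\kappa|I|^{1/p},\qquad\omega(I)\le|I|/\varepsilon.$$

Let $\phi_I$ and $P_I$ be the objects of Lemma 1 for the path $x^I$ and the mollification scale $|I|^{1/p}$. Write $I_1,I_2$ for the halves of $I$, and $I^-$ for its left endpoint. For $I=[s,t]$ define
$$D_I(\psi)=\langle f_t,\psi\rangle-\langle f_s,P_I\psi\rangle.$$
Then
$$D_I(\psi)=D_{I_2}(\psi)+D_{I_1}(P_{I_2}\psi)+\langle f_s,(P_{I_1}P_{I_2}-P_I)\psi\rangle.$$

Iterate this identity $k$ times, with $\psi\in C_c^\infty(B_R)$. There remain $2^k$ terms $D_J(\psi_J)$ with $|J|=2^{-k}|I|$. Each $\psi_J$ is obtained from $\psi$ by at most $k$ operators $P_{J'}$, belonging to intervals of distinct lengths. Its norms have therefore grown by at most $e^{C\kappa k}$, and its support lies in $B_{R+1}$.

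By (5) and the definition of solution, these terms sum to $O(2^ke^{C\kappa k}2^{-kM/p})$. This tends to zero because $M>p$ and $\kappa$ is small. Thus
$$D_I(\psi)=\sum_{k\ge0}\ \sum_{|J|=2^{-k}|I|}\langle f_{J^-},(P_{J_1}P_{J_2}-P_J)\psi_J\rangle, \tag{7}$$
where $J$ runs over the dyadic subintervals of $I$.

**Lemma 2.** *Under $(\mathrm A_q)$, every $L^q$-solution satisfies*
$$|f^\natural_{st}(\psi)|\le C\|f\|\,\omega_{\mathbf X}(s,t)^{M/p}\|\psi\|_E.$$

*Proof.* By (5) and (R1),
$$\|(P_{J_1}P_{J_2}-P_J)\psi_J\|_{q'}\le C|J|^{M/p}\|\psi_J\|_E.$$
Summing (7) and using (5) again bounds the remainder on $I$ by $C\|f\|\,|I|^{M/p}\|\psi\|_E$. For a short interval, take $I$ to be the whole interval and let $\varepsilon\to0$ in the time change. On an interval that is not short, the claim follows directly from (4). ∎

From now on we may take $\omega=\omega_{\mathbf X}$, so the time change does not depend on the solution.

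*Remark.* In case (b), all coefficients in (3) are bounded. Lemmas 1 and 2 then hold with $W^{M,q'}$ in place of $E$, and $P$ also has norm at most $e^{C\kappa}$ on $W^{M,\infty}$. Hence (7) already holds if the definition is made with $W^{M,\infty}$. The three definitions therefore agree.

**Lemma 3.** *Let $V^k$ and $V$ satisfy $(\mathrm A_q)$ uniformly, and let $V^k\to V$ and $\mathbf X^k\to\mathbf X$ as in Theorem 1(3). Let $f^k$ be corresponding $L^q$-solutions with $\sup_k\|f^k\|<\infty$. Then a subsequence converges weakly-$*$, at every time, to an $L^q$-solution for $(V,\mathbf X)$.*

*Proof.* Lemma 2 makes the functions $t\mapsto\langle f^k_t,\psi\rangle$ equicontinuous, which gives the subsequence. For fixed $\varepsilon$, the fields $(V^k)^\varepsilon$ converge locally with all derivatives. By (4), it follows that $L^k_w\psi\to L_w\psi$ in $L^{q'}$ for $|w|\le N$. So the bound of Lemma 2 passes to the limit. ∎

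For the fields $V^{1/k}$ and the paths in (R2), the method of characteristics gives $L^\infty$-solutions, by (6). They are bounded by $\|f_0\|_\infty$. Lemma 3 therefore proves **existence** in Theorem 1, without using (U).

## 4. Pointwise estimates

In Sections 4–7 we work on a short interval, reparametrized as $[0,1]$. A dyadic interval of length $2^{-j}$ has *level* $j$. In sums over intervals, $j$ denotes the level of the interval. Put
$$\delta_j=2^{-j/p},\qquad\bar\phi_I=\phi_{I_2}\circ\phi_{I_1},\qquad\lambda_I=\log\det\nabla\phi_I.$$
Since $|\nabla^aV^{\delta_j}|\le C_a\delta_j^{-a}$, at level $j$ we have
$$|\phi_I-\mathrm{id}|\le C\kappa\delta_j,\qquad|\nabla\phi_I-\mathrm{Id}|\le C\kappa,\qquad|\nabla^2\phi_I|\le C/\delta_j. \tag{8}$$
The same bounds hold along the whole flow.

**Lemma 4.** *There are smooth $e_j,g_j\ge0$, with $|\nabla e_j|\le e_j/\delta_j$ and $|\nabla g_j|\le g_j/\delta_j$, such that the following hold for every $I$ of level $j$.*

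*(i) Both $F=V^{\delta_{j+1}}-V^{\delta_j}$ and $F=(\bar\phi_I-\phi_I)/\delta_j$ satisfy $|F|+\delta_j|\nabla F|\le e_j$. Consequently,*
$$\delta_j|F(y)-F(z)|\le C(e_j(y)+e_j(z))|y-z|.$$

*(ii) $|\bar\phi_I-\phi_I|\le\delta_j^M(C+g_j)$, where $\|g_j\|_1\le C$, and $g_j=0$ in case (b).*

*(iii) $\|\lambda_I\|_{W^{1,\infty}}\le C\delta_j$ and $|\lambda_{I_1}+\lambda_{I_2}\circ\phi_{I_1}-\lambda_I|\le C\delta_j^M$.*

*(iv) Under (U), the family $\{2^je_j\}$ is uniformly integrable on balls. If $V\in B^p_{q',1,\rm loc}$, then $\sum_j2^j\|e_j\|_{L^{q'}(B_R)}<\infty$ for all $R$.*

*Proof.* Fix $\sigma\in(p,M)$ and set
$$\zeta_j(x)=\delta_j^{-d}e^{-\sqrt{1+|x/\delta_j|^2}},\qquad v_j=\zeta_j*|(K_{\delta_{j+1}}-K_{\delta_j})V|,$$
$$\hat e_j=\delta_j^\sigma+\sum_{i\le j}(\delta_j/\delta_i)^\sigma v_i.$$
We will take $e_j=C\hat e_j$. We have $|\nabla\hat e_j|\le\hat e_j/\delta_j$, so values of $\hat e_j$ at distance $O(\delta_j)$ are comparable.

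(i) The factorization
$$V^{\delta_{i+1}}-V^{\delta_i}=(K_{\delta_{i+1}}+K_{\delta_i})(K_{\delta_{i+1}}-K_{\delta_i})V$$
gives $\delta_i^a|\nabla^a(V^{\delta_{i+1}}-V^{\delta_i})|\le C_av_i$. This treats the first $F$. Telescoping gives
$$\delta_j^a|\nabla^aV^{\delta_j}|\le C\delta_j^a+C\sum_{i<j}(\delta_j/\delta_i)^av_i.$$
For $1\le a\le M$, apply Jensen's inequality with the summable weights $(\delta_j/\delta_i)^{a(1-\sigma/M)}$, and use $v_i\le C$. The case $a=M+1$ is immediate. We obtain
$$\big(\delta_j^a|\nabla^aV^{\delta_j}|\big)^{\max(M/a,1)}\le C\hat e_j\qquad(1\le a\le M+1). \tag{9}$$

Let $\tilde\phi$ be the flow of $V^{\delta_j}$ along the concatenation of $x^{I_1}$ and $x^{I_2}$. Rescale space and paths by $\delta_j$. The rescaled field $U=V^{\delta_j}(\delta_j\,\cdot)$ has bounded derivatives of every order, and the paths have length at most $2\kappa$. In these units, Gronwall's lemma bounds $\bar\phi_I-\tilde\phi$ and its gradient pointwise by $Cv_j$.

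By (R1), the expansions of $\tilde\phi$ and $\phi_I$ in iterated integrals agree up to every order $k\le M$. The remainders are iterated integrals of $(U_{i_1}\cdot\nabla)\cdots(U_{i_k}\cdot\nabla)U_{i_{k+1}}$, evaluated along the flow. This expression is a sum of products containing $k$ derivatives in total. By Young's inequality, it and its gradient are bounded respectively by
$$C\sum_{a=1}^k|\nabla^aU|^{k/a}\qquad\text{and}\qquad C\sum_{a=1}^{k+1}|\nabla^aU|^{(k+1)/a}.$$
Taking $k=M$ and using (9) treats the second $F$.

For the two-point bound, use the gradient estimate if $|y-z|\le\delta_j$, and the estimate on $|F|$ otherwise.

(ii) Take $k=N$ instead, and put $G=\sum_{a=1}^N|\nabla^aV|^{N/a}$. Jensen's inequality, together with (2) for $v_j$, gives
$$|\bar\phi_I-\phi_I|\le C\delta_j^M\,\zeta_j*G.$$
We have $G\le C+G'$ with $0\le G'\in L^1$, and $G'=0$ in case (b). Set $g_j=C\zeta_j*G'$.

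(iii) In case (a), $\lambda_I=0$. In case (b), Liouville's formula gives the first bound. It also shows that $\lambda_I$ is the increment of the last coordinate under the flow of $(V,\operatorname{div}V)$ on $\mathbb R^{d+1}$, mollified in the first $d$ variables. The proof of (ii), applied to this $W^{N,\infty}$ field, gives the second bound.

(iv) We have
$$2^j\hat e_j=\delta_j^{\sigma-p}+\sum_{i\le j}(\delta_j/\delta_i)^{\sigma-p}\,\delta_i^{-p}v_i.$$
The part of $\zeta_i$ outside $B_1$ contributes $O(\delta_i^M)$ to $v_i$. The rest of $v_i$ is bounded by a constant times an average of functions $|\Delta^M_hV|(\cdot+y)$ with $|h|\le\delta_i$ and $|y|\le1$. Averaging preserves uniform integrability, which proves the first claim. The second follows from the Besov condition $\sum_i\delta_i^{-p}\sup_{|h|\le\delta_i}\|\Delta_h^MV\|_{L^{q'}(B_{R+1})}<\infty$. ∎

**Lemma 5.** *Let $f$ be an $L^q$-solution, let $I$ have level $n$, and let $\psi$ be Lipschitz and vanish outside $B_R$. With $\nu_n=\sup_{j\ge n}2^j\|e_j\|_{L^{q'}(B_{R+2})}$,*
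$$|D_I(\psi)|\le C_R\|f\|\,|I|\,\big(\nu_n\delta_n\|\psi\|_{W^{1,\infty}}+\delta_n^{M-p}\|\psi\|_\infty\big).$$

*Proof.* By mollification we may assume that $\psi$ is smooth. For $J$ of level $j=n+k$, Lemmas 1 and 4 give
$$|(P_{J_1}P_{J_2}-P_J)\psi_J|\le Ce^{C\kappa k}\big(\delta_je_j\|\psi\|_{W^{1,\infty}}+\delta_j^M\|\psi\|_\infty\big)\mathbf 1_{B_{R+2}}.$$
Insert this in (7) and sum the two geometric series. ∎

## 5. Approximate orbits

Let $Z$ be any $\mathbb R^d$-valued function on a set of dyadic times. Its *defect* on $I=[s,t]$, of level $j$, is
$$r_I(Z)=|Z_t-\phi_I(Z_s)|/\delta_j.$$
Fix $\theta$ with $2^{-1/p}<\theta<2^{N/p-1}$. Then $\theta<1$, $\delta_j\le\theta^j$, and $\sum_j2^j\theta^j\delta_j^N<\infty$. For small $\kappa$, (8) and Lemma 4 give
$$r_I\le\theta(r_{I_1}+r_{I_2})+\min\{e_j,\ \delta_j^N(C+g_j)\}(Z_s). \tag{10}$$

### Confinement and Jacobians

Let $\mathcal P$ be a finite partition of $[0,t]$ into dyadic intervals, and let $Z$ be defined at its endpoints. Let $\mathcal T$ consist of the dyadic intervals in $[0,t]$ that strictly contain a member of $\mathcal P$. Put
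$$\mathcal B(Z)=\sum_{I\in\mathcal T}\theta^j\delta_j^Ng_j(Z_{I^-}),\qquad\Lambda(Z)=\sum_{I\in\mathcal P}\lambda_I(Z_{I^-}).$$

**Lemma 6.** *If $\sum_{I\in\mathcal P}\theta^jr_I(Z)\le1$, then*
$$|Z_t-Z_0|\le C(1+\mathcal B(Z)),\qquad|\Lambda(Z)|\le C.$$
*If also $t=1$ and all members of $\mathcal P$ have level at least $k$, then*
$$\Big|\Lambda(Z)-\sum_{I\text{ of level }k}\lambda_I(Z_{I^-})\Big|\le C\delta_k^{M-p}. \tag{11}$$

*Proof.* Iterating (10) shows that every non-overlapping family in $\mathcal T\cup\mathcal P$ satisfies
$$\sum\theta^jr_I\le C+\mathcal B(Z). \tag{12}$$
The maximal dyadic intervals in $[0,t]$ have distinct levels. On each, $Z$ moves by at most $\delta_j+\theta^jr_I$. This proves the first bound.

The other claims are trivial in case (a). In case (b), replacing two halves $I_1,I_2$ by $I$ in the sum $\Lambda$ changes it by at most $C\delta_j^M+C\delta_j^2r_{I_1}$, by Lemma 4(iii). Here $\mathcal B=0$. By (12), the total change at level $j$ is at most
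$$C2^j\delta_j^M+C\delta_j^2\theta^{-j}\le C\delta_j^{M-p}.$$
Merging up to level $k$ gives (11). Merging up to the maximal intervals, and using $|\lambda_I|\le C\delta_j$, gives $|\Lambda|\le C$. ∎

For $t\in2^{-n}\mathbb Z\cap[0,1]$, let $\Phi^n_t$ be the composition of the level-$n$ maps $\phi_I$ from time $0$ to time $t$. Its orbits $\Phi^n(x)$ have no defect at level $n$. Write $\mathcal B^n(x)$ for $\mathcal B(\Phi^n(x))$, computed for the level-$n$ partition of $[0,1]$. Lemma 6 and a change of variables give
$$C^{-1}\le\det\nabla\Phi^n_t\le C,\qquad\max_t|\Phi^n_t(x)-x|\le C(1+\mathcal B^n(x)),\qquad\int_{\mathbb R^d}\mathcal B^n\le C. \tag{13}$$

### Separation

Let $U$ be a dyadic interval of level at most $n$. For $Z$ defined on its level-$n$ grid, put
$$\mathcal C_{U,n}(Z)=\sum_{I\subset U,\ j=n}r_I(Z)+\sum_{I\subset U,\ j<n}e_j(Z_{I^-}).$$

**Lemma 7.** *There is $C_0$, independent of $U$ and $n$, such that for all $Y,Z$ and all grid times $t_*\in U$,*
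$$|Z_{t_*}-Y_{t_*}|+\delta_n\le e^{C_0(1+\mathcal C_{U,n}(Y)+\mathcal C_{U,n}(Z))}\big(|Z_{U^-}-Y_{U^-}|+\delta_n\big).$$
*If $Y$ and $Z$ have no defect at level $n$, both terms $\delta_n$ may be omitted.*

*Proof.* Put $z_t=Z_t-Y_t$ and $\rho_t=|z_t|+\delta_n$. For dyadic $I=[s,t]\subset U$ of level $j\le n$, define
$$\xi_I=z_t-(\phi_I(Z_s)-\phi_I(Y_s)),\qquad\beta_I=|\xi_I|/\rho_s,$$
$$\Omega_I=B(Y_s,\delta_j)\cup B(Z_s,\delta_j),\qquad\alpha_I=\delta_j\operatorname{Lip}(V^{\delta_j}|_{\Omega_I})\le C.$$

Call the level-$n$ intervals *leaves*. For a leaf, set $\epsilon_I=r_I(Y)+r_I(Z)$, so that $\beta_I\le\epsilon_I$. This is the only use of the term $\delta_n$ in $\rho$. If there are no defects, that term can be replaced by any positive number, which gives the last assertion.

For the other intervals, set
$$\epsilon_I=C_1\big(e_j(Y_s)+e_j(Z_s)+r_{I_1}(Y)+r_{I_1}(Z)\big),$$
with $C_1$ large. Put $S_I=\sum_{J\subset I}\epsilon_J$, including $J=I$. Summing (10) gives
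$$S_U\le C(\mathcal C_{U,n}(Y)+\mathcal C_{U,n}(Z)).$$

*Step 1: three inequalities.* Trajectories starting within $\delta_j/2$ of $Y_s$ or $Z_s$ stay in $\Omega_I$. On the set of these starting points, $\phi_I$ has Lipschitz constant at most $e^{C\kappa\alpha_I}\le1+\alpha_I$. Hence
$$\rho_t\le(1+\alpha_I+\beta_I)\rho_s. \tag{14}$$

If $I$ is not a leaf, then
$$\alpha_{I_1},\ \alpha_{I_2}\le\theta\alpha_I+\epsilon_I. \tag{15}$$
Indeed, if $r_{I_1}(Y)+r_{I_1}(Z)$ is below a small constant, then $\Omega_{I_1}$ and $\Omega_{I_2}$ lie in $\Omega_I$. In that case (15) follows from Lemma 4(i) for $V^{\delta_{j+1}}-V^{\delta_j}$. Otherwise it follows from $\alpha\le C$ and the choice of $C_1$.

Let $u$ be the midpoint of $I$. Put $Y'=\phi_{I_1}(Y_s)$, $Z'=\phi_{I_1}(Z_s)$ and $v=Y_u-Y'$. Then $Z_u=Z'+v+\xi_{I_1}$, and
$$\begin{aligned}\xi_I=\xi_{I_2}&+\big[\phi_{I_2}(Z_u)-\phi_{I_2}(Z_u-\xi_{I_1})\big]\\&+\big[\phi_{I_2}(Z'+v)-\phi_{I_2}(Z')-\phi_{I_2}(Y'+v)+\phi_{I_2}(Y')\big]\\&+\big[(\bar\phi_I-\phi_I)(Z_s)-(\bar\phi_I-\phi_I)(Y_s)\big].\end{aligned}$$
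If $|\xi_{I_1}|<\delta_{j+1}/2$, the first bracket is at most $(1+\alpha_{I_2})|\xi_{I_1}|$. Otherwise $\epsilon_I\ge1$, and it is at most $2|\xi_{I_1}|\le(1+\epsilon_I)|\xi_{I_1}|$. By (8), the second bracket is at most $Cr_{I_1}(Y)|z_s|$. By Lemma 4(i), the third is at most $C(e_j(Y_s)+e_j(Z_s))|z_s|$. Using (14) on $I_1$, we obtain
$$\beta_I\le(1+\alpha_{I_1}+\beta_{I_1})\beta_{I_2}+(1+\alpha_{I_2}+\epsilon_I)\beta_{I_1}+\epsilon_I. \tag{16}$$

*Step 2: intervals of small total cost.* A *chain* is a sequence of intervals, each a half of the preceding one. By (15), every chain $\Gamma$ satisfies
$$\sum_{I\in\Gamma}\alpha_I\le C\Big(1+\sum_{I\in\Gamma}\epsilon_I\Big). \tag{17}$$
Put $a_I=1+\alpha_I+2\epsilon_I$ and $\gamma_I=\log(1+\beta_I)$. By (15) and (16),
$$1+\beta_I\le(1+\epsilon_I)(1+a_I\beta_{I_1})(1+a_I\beta_{I_2}).$$
Bernoulli's inequality gives $\gamma_I\le\epsilon_I+a_I(\gamma_{I_1}+\gamma_{I_2})$. Iterate this down to the leaves. If $S_I\le1$, (17) bounds all products of the $a_J$ along chains in $I$. Therefore
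$$\gamma_I\le CS_I\qquad\text{if $S_I\le1$ or $I$ is a leaf.} \tag{18}$$

*Step 3: counting.* Call a non-leaf $I$ *bad* if $S_I>1$ or if $t_*$ is interior to $I$. The bad intervals form a tree, possibly empty, with at most $1+S_U$ minimal elements. This tree is a disjoint union of at most $1+S_U$ chains. By (17),
$$\sum_{I\text{ bad}}\alpha_I\le C(1+S_U).$$

The maximal non-bad intervals partition $U$, and $t_*$ is one of their endpoints. Each is either $U$ or a half of a bad interval. By (15) and (18), the sum of $\alpha_I+\gamma_I$ over them is at most $C(1+S_U)$. Multiplying (14) over those preceding $t_*$ proves the lemma. ∎

## 6. Proof of Theorem 1

Under (U), the cost $\mathcal C_{[0,1],n}$ can grow linearly in $n$, so a single application of Lemma 7 is not enough. We split time into many pieces and halve the level from each piece to the next.

### An action functional

Fix $c=\min\{1,\log2/(16pC_0)\}$. Take $R$ large, then an integer $k$, then a large integer $m\ge k$. Put $Q=2^k$ and
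$$U_i=[(i-1)/Q,\ i/Q]\quad(1\le i\le Q),\qquad n_i=2^{Q+1-i}m\quad(1\le i\le Q+1).$$
Let $\mathcal P$ be the partition that divides each $U_i$ into intervals of level $n_i$. Write its members as $I_l=[t_l,t_{l+1}]$, $0\le l<L$. For $I\subset U_i$ set $n(I)=n_i$. With $\mathcal T$ and $\mathcal B$ as in Section 5, define
$$\mathcal A(Z)=\sum_{I\in\mathcal P}\frac{r_I(Z)}{n(I)}+\sum_{I\in\mathcal T,\ j\ge k}\frac{(e_j(Z_{I^-})-c2^{k-j})_+}{n(I)}+R^{-1/2}\mathcal B(Z).$$
Grouping terms by their left endpoint gives
$$\mathcal A(Z)=\sum_{l<L}\Big(w_l(Z_{t_l})+\mu_l\,|Z_{t_{l+1}}-\phi_{I_l}(Z_{t_l})|\Big),\qquad\mu_l=\frac1{n(I_l)\,\delta_{n(I_l)}},$$
with continuous $w_l\ge0$. Let $\mathcal A_l$ be the sum of the first $l$ terms.

Each $U_i$ contains $2^{j-k}$ intervals of level $j$. Hence
$$\sum_l\int_{B_R}w_l\le\sup_j\int_{B_R}(2^je_j-c2^k)_++CR^{-1/2}=o(1). \tag{19}$$
In this section, $o(1)$ denotes a quantity independent of $n$ which tends to zero when $m\to\infty$, then $k\to\infty$, then $R\to\infty$. The last equality in (19) is Lemma 4(iv).

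**Lemma 8.** *For $R$ and $m$ large, the following hold.*

*(i) If $Z_0\in B_{R/2}$ and $\mathcal A_l(Z)\le c$, then Lemma 6 applies on $[0,t_l]$, and $Z_{t_l}\in B_R$.*

*(ii) If $Y_0=Z_0$ and $\mathcal A(Y),\mathcal A(Z)\le c$, then $|Y_{i/Q}-Z_{i/Q}|\le\delta_m$ for $0\le i\le Q$.*

*(iii) For $n\ge n_1$, the set $\{x\in B_{R/2}:\mathcal A(\Phi^n(x))>c\}$ has measure $o(1)$.*

*Proof.* (i) We have $\theta^j\le1/j$ for $j\ge m$, so Lemma 6 applies. It gives $|Z_{t_l}-Z_0|\le C(1+\sqrt R)<R/2$.

(ii) For $W=Y$ or $Z$,
$$\mathcal C_{U_i,n_i}(W)\le n_i\mathcal A(W)+cn_i\le2cn_i.$$
Suppose the distance at the start of $U_i$ is at most $\delta_{n_i}$. By Lemma 7, the distance at its end is at most
$$2e^{C_0(1+4cn_i)}\delta_{n_i}\le2e^{C_0}\delta_{n_i}^{3/4}\le\delta_{n_i}^{1/2}=\delta_{n_{i+1}}.$$
The claim follows by induction.

(iii) By (13), all orbits starting in $B_{R/2}$ stay in $B_R$, except for a set of starting points of measure $C/R$. Integrate $\mathcal A(\Phi^n(x))$ over the remaining points. By (13) and (19), the terms $w_l$ contribute $o(1)$. Iterating (10) down to level $n$ bounds the contribution of the defects by
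$$\frac Cm\sum_{i=1}^Q\sum_{j\ge n_i}\theta^{j-n_i}2^{j-k}\|e_j\|_{L^1(B_R)}\le\frac{C_R}m.$$
Chebyshev's inequality completes the proof. ∎

### The limiting map

By (ii) and (iii), $\Phi^n_1$ is Cauchy locally in measure. Call its limit $\Phi$. The inverses $\Psi^n=(\Phi^n_1)^{-1}$ arise by the same construction from the time-reversed paths, so they also converge locally in measure, to a map $\Psi$.

The Jacobian bounds in (13) and Lusin's theorem give $u\circ\Psi^n\to u\circ\Psi$ locally in measure, for every measurable $u$. They also give
$$\Phi\circ\Psi^n-\mathrm{id}=(\Phi-\Phi_1^n)\circ\Psi^n\to0$$
locally in measure. Thus $\Phi\circ\Psi=\mathrm{id}$ almost everywhere, and likewise $\Psi\circ\Phi=\mathrm{id}$. Both maps change Lebesgue measure by bounded factors.

### Every solution is transported

Let $f$ be an $L^\infty$-solution. Constants are solutions, so we may assume $0\le f\le1$. We claim that, for $0\le\psi\in C_c^\infty$,
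$$\limsup_{n\to\infty}\langle f_0\circ\Psi^n,\psi\rangle\le\langle f_1,\psi\rangle. \tag{20}$$

Take $R$ so large that $\operatorname{supp}\psi\subset B_{R/4}$. Let $A>\|\psi\|_{W^{1,\infty}}$ be a large constant, independent of $R,k,m,n$. Set $\psi_L=u_L=\psi$ and define backwards
$$u_l=\mathbf 1_{B_R}\min\{A,\ P_{I_l}\psi_{l+1}+Aw_l\}\qquad(0\le l<L),$$
$$\psi_l(y)=\min_z\{u_l(z)+A\mu_{l-1}|z-y|\}\qquad(1\le l<L).$$
The minimum is attained because $u_l$ is nonnegative and lower semicontinuous. We have $0\le\psi_l\le u_l\le A\mathbf 1_{B_R}$, and $\psi_{l+1}$ is $A\mu_l$-Lipschitz for large $m$.

*Upper bound.* Since $0\le f\le1$,
$$\langle f_{t_l},u_l\rangle\le\langle f_{t_{l+1}},u_{l+1}\rangle+|D_{I_l}(\psi_{l+1})|+A\int_{B_R}w_l.$$
The numbers $\nu_n$ are bounded, by Lemma 4(iv). So Lemma 5 gives $|D_{I_l}(\psi_{l+1})|\le C_RA|I_l|/m$. Summing and using (19), we get
$$\langle f_0,u_0\rangle\le\langle f_1,\psi\rangle+o(1). \tag{21}$$

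*Lower bound.* Let $n\ge n_1$ and put $J^n=\det\nabla\Phi^n_1$. Fix $x\in B_{R/2}$ with $\mathcal A(\Phi^n(x))\le c$.

Construct $Z$ as follows. Start from $Z_0=x$. Given $Z_{t_l}$, let $Z_{t_{l+1}}$ be a minimizer in the definition of $\psi_{l+1}(\phi_{I_l}(Z_{t_l}))$. When $l+1=L$, take $Z_1=\phi_{I_l}(Z_{t_l})$. Stop at the first $l$ for which
$$\mathcal A_l(Z)>c,\qquad\text{or}\qquad u_l(Z_{t_l})=A,\qquad\text{or}\qquad l=L.$$

Before this index, $Z$ stays in $B_R$ by Lemma 8(i), so neither truncation in the definition of $u$ is active. Put $\Pi_l=\exp\sum_{i<l}\lambda_{I_i}(Z_{t_i})$. At the stopping index, the definitions give
$$u_0(x)=\Pi_lu_l(Z_{t_l})+A\sum_{i<l}\Big(\Pi_iw_i(Z_{t_i})+\Pi_{i+1}\mu_i|Z_{t_{i+1}}-\phi_{I_i}(Z_{t_i})|\Big).$$
By Lemma 6, and Lemma 4(iii) for the last step, $C^{-1}\le\Pi_i\le C$ for all $i\le l$.

If either of the first two stopping conditions holds, then
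$$u_0(x)\ge Ac/C\ge\psi(\Phi^n_1(x))J^n(x),$$
provided $A$ was chosen large enough.

Otherwise $l=L$ and $\mathcal A(Z)\le c$. By Lemma 8(ii), $Z$ is within $\delta_m$ of $\Phi^n(x)$ at all level-$k$ grid times. Apply (11) to $Z$ with the partition $\mathcal P$, and to $\Phi^n(x)$ with the level-$n$ partition. This gives
$$|\log\Pi_L-\log J^n(x)|\le C\delta_k^{M-p}+C2^k\delta_m.$$
Since $u_0(x)\ge\Pi_L\psi(Z_1)$, we conclude in all cases that
$$u_0(x)\ge\psi(\Phi^n_1(x))J^n(x)-C_\psi(\delta_k^{M-p}+2^k\delta_m).$$

The excluded points of $B_{R/2}$ have measure $o(1)$, by Lemma 8(iii). By (13), the points outside $B_{R/2}$ with $\psi(\Phi_1^n(x))\ne0$ have measure at most $C/R$. Integrating against $f_0$ therefore gives
$$\langle f_0,u_0\rangle\ge\int f_0\,\psi(\Phi^n_1)\,J^n-o(1)=\langle f_0\circ\Psi^n,\psi\rangle-o(1).$$
Together with (21), this proves (20).

### Conclusion

By (20), $f_1\ge f_0\circ\Psi$. Applying the same inequality to $1-f$ gives $f_1=f_0\circ\Psi$.

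Any interval $[0,t]$ of the original time is a union of at most $1+C\omega_{\mathbf X}(0,T)$ short intervals. Composing the corresponding maps proves the representation in part 2, and hence uniqueness. The function $H(f)$ is the solution starting from $H(f_0)$.

For part 3, apply Lemma 3 and uniqueness to $f^k$ and to $(f^k)^2$. They converge weakly-$*$ to $f$ and $f^2$ at every time. This implies strong convergence in $L^2_{\rm loc}$. ∎

## 7. Proof of Theorem 2

The Besov assumption implies (U), so Theorem 1 applies. Its solutions with data $f_0\mathbf 1_{\{|f_0|\le k\}}$ are uniformly bounded in $L^q$. They are $L^q$-solutions, because $\|\psi\|_{W^{M,1}}\le C_R\|\psi\|_{W^{M,q'}}$ on $C_c^\infty(B_R)$. By Lemma 3, their limit $f_0\circ\Phi_t^{-1}$ is an $L^q$-solution.

For uniqueness, let $f$ be an $L^q$-solution on $[0,1]$ with $f_0=0$, and let $\psi\in C_c^\infty$. Put
$$H^n(x)=\mathcal B^n(x)+\mathcal C_{[0,1],n}(\Phi^n(x)).$$
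This function is smooth, since the level-$n$ defects vanish.

An orbit ending in $\operatorname{supp}\psi$ with $\mathcal B^n\le K'$ stays in a ball independent of $n$. On that ball, $\sum_j2^j\|e_j\|_{L^1}<\infty$. So (13) and Chebyshev's inequality, with $K\to\infty$ first and then $K'\to\infty$, give
$$\lim_{K\to\infty}\sup_n\big|\{y\in\operatorname{supp}\psi:H^n(\Psi^n(y))>K\}\big|=0. \tag{22}$$

Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Lambda_t=\log\det\nabla\Phi^n_t$. At level-$n$ grid times, define $\psi_t$ by
$$\psi_t(\Phi^n_t(x))=\psi(\Phi^n_1(x))\,\vartheta(H^n(x)/K)\,e^{\Lambda_1(x)-\Lambda_t(x)}.$$
Then $\psi_s=P_I\psi_t$ for every level-$n$ interval $I=[s,t]$.

We estimate derivatives at points where $H^n\le2K$. The last assertion of Lemma 7, applied to two orbits whose starting points tend to each other, gives $|\nabla\Phi^n_t|\le C_K$. By (13), also $|(\nabla\Phi^n_t)^{-1}|\le C_K$. The gradient bounds on $e_j$ and $g_j$ then give $|\nabla H^n|\le C_K/\delta_n$.

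It remains to bound $\nabla\Lambda_t$, which vanishes in case (a). Lemmas 4(i) and 7 use only the boundedness of the field. In case (b), apply them to $(V,\delta_n\operatorname{div}V)$ on $\mathbb R^{d+1}$, mollified in the first $d$ variables. By (2), the functions $e_j$ for this field are at most $Ce_j+C\delta_n\delta_j^N$. The extra cost is bounded, because
$$\sum_{j<n}2^j\delta_n\delta_j^N\le\sum_j\delta_j^{M-p}\le C.$$
The last coordinate of the orbit increases by $\delta_n\Lambda_t$. Hence $|\nabla\Lambda_t|\le C_K/\delta_n$.

It follows that $\|\psi_t\|_\infty+\delta_n\|\nabla\psi_t\|_\infty\le C_{K,\psi}$. By (13), all the $\psi_t$ are supported in a ball independent of $n$. Lemmas 5 and 4(iv) now give
$$|\langle f_1,\psi_1\rangle|\le\sum_{I=[s,t]\text{ of level }n}|D_I(\psi_t)|\le C_{K,\psi}\|f\|\,(\nu_n+\delta_n^{M-p})\to0\qquad(n\to\infty).$$
By (22), $\sup_n\|\psi_1-\psi\|_{q'}\to0$ as $K\to\infty$. Thus $f_1=0$. Uniqueness follows by passing through finitely many short intervals. ∎

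## 8. Proof of Theorem 3

Fix an integer $B$ with $B(M-p)\ge4M+2$, and a large integer $j_0$. Constants in this section do not depend on $j_0$. For $j\ge j_0$ put
$$k_j=(j!)^B,\qquad m_j=k_j-k_{j-2},\qquad Q_j=j^4,$$
with the same formula for $k_j$ when $j<j_0$. Let $n_j$ be the least multiple of $Q_j^M$ exceeding $m_j^p/j^2$, and set
$$a_j=\frac{m_j}{k_{j-1}n_j}\asymp j^{B+2}m_j^{-p}.$$

### The fields

Let $s$ be the $1$-periodic function with $s(y)=y$ on $[-\frac12,\frac12)$. Let $s_j$ be its Fourier partial sum over the nonzero frequencies of modulus less than $Q_j$. Classically,
$$\|s_j-s\|_{L^2(0,1)}\le Cj^{-2},\qquad\|s_j^{(a)}\|_\infty\le C_aQ_j^a.$$
Define $g(y)=\sum_{j\ge j_0}a_js_j(m_jy)$, and take the four divergence-free fields
$$\partial_1,\qquad\partial_2,\qquad g(x_2)\partial_1,\qquad g(x_1)\partial_2.$$
For $\beta<p$ we have $\sum_ja_j(Q_jm_j)^\beta<\infty$, so $g\in C_b^\beta$. Since $N<p$, the fields satisfy (b).

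To estimate $\Delta_h^Mg$, first consider the terms with $m_j|h|\le1$. They have $j\le C\log(2/|h|)$, and each contributes at most
$$Ca_j(Q_jm_j|h|)^p\le Cj^{B+2+4p}|h|^p.$$
The remaining terms contribute at most a constant times the first remaining $a_j$. This gives the stated modulus.

### The driver

Let $x_{(j)}$ denote $x_1$ for odd $j$ and $x_2$ for even $j$. At stage $j$, a *shear with profile $G$* adds $G(x_{(j)})$ to $x_{(j-1)}$. Moving the appropriate coordinate of the driver by $1/m_j$ produces the shear with profile $g/m_j$.

Suppose a path $\Gamma$ produces the shear with profile $G$. Run $\Gamma$, translate $x_{(j)}$ by $h$, run $\Gamma$ backwards, and translate back. This commutator loop produces the profile $G-G(\cdot+h)$.

Starting from the profile $g/m_j$, perform this operation $M$ times, with
$$h_1,\dots,h_M\in H_j=\{i/(Q_jm_j):0\le i<Q_j\}.$$
We obtain $Q_j^M$ loops, each of length at most $C/m_j$. Their iterated integrals of orders $1,\dots,N$ vanish, since the group of level-$N$ signatures is nilpotent of step $N$.

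On $[1/(j+1),1/j]$, let the driver run through each of these loops $n_j/Q_j^M$ times, at constant speed and with equal time per loop. Each loop takes time comparable to $m_j^{-p}$. Keep the driver constant on $[1/j_0,1]$.

Let $X^J$ be the Lipschitz path which performs only the stages $j\le J$. Over any $[s,t]$, its level-$N$ signature is a product of the signatures of at most two incomplete loops. Each has length at most
$$Cm_j^{-1}\min\{1,m_j^p|t-s|\}\le C|t-s|^{1/p}.$$
So the lifts $\mathbf X^J$ are uniformly $1/p$-Hölder. They converge uniformly to a weakly geometric rough path $\mathbf X$.

### The effect of one stage

Let $\mathsf A_j$ be the average of the translations by elements of $H_j$. Stage $j$ produces the shear $S_j$ with profile
$$G_j=n_jm_j^{-1}(1-\mathsf A_j)^Mg.$$
Since $\mathsf A_j[s_j(m_j\cdot)]=0$,
$$k_{j-1}G_j=s_j(m_j\cdot)+\sum_{i\ne j}\frac{a_i}{a_j}(1-\mathsf A_j)^M[s_i(m_i\cdot)].$$
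In the supremum norm, the terms with $i<j$ sum to at most
$$C\sum_{i<j}(m_j/m_i)^p(Q_im_i/m_j)^M\le Cj^{4M-B(M-p)}\le Cj^{-2}.$$
Those with $i>j$ sum to at most $C\sum_{i>j}a_i/a_j\le Cj^{-Bp}$. Therefore
$$\|k_{j-1}G_j-s(m_j\cdot)\|_{L^2(0,1)}\le Cj^{-2},\qquad\sum_j\|G_j\|_\infty<\infty. \tag{23}$$

### A nonzero solution starting from zero

Put $\chi_j=\exp2\pi i(k_jx_{(j)}+k_{j-1}x_{(j-1)})$. Then
$$\chi_j\circ S_j^{-1}=\chi_{j-1}\exp2\pi i\big(m_jx_{(j)}-k_{j-1}G_j(x_{(j)})\big).$$
Since $s(y)-y$ is an integer, (23) gives $\|\chi_j\circ S_j^{-1}-\chi_{j-1}\|_{L^2(\mathbb T^2)}\le Cj^{-2}$. The shears preserve measure on the torus, so these errors add. For large $j_0$ and all $J$,
$$\|\chi_J\circ S_J^{-1}\circ\cdots\circ S_{j_0}^{-1}-\chi_{j_0-1}\|_{L^2(\mathbb T^2)}\le\tfrac12.$$

Fix $R>2+\sum_j\|G_j\|_\infty$. Let $f^J$ be obtained by transporting $\chi_J\mathbf 1_{B_R}$ along the characteristics driven by $X^J$. The fields are $C^1_b$, so $f^J$ is the limit of the corresponding solutions for mollified fields. By Lemma 3, it is a solution. The $f^J$ are uniformly bounded in $L^1\cap L^\infty$, and by the choice of $R$,
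$$\|f^J_1-\chi_{j_0-1}\|_{L^2([0,1]^2)}\le\tfrac12.$$

By Lemma 3, a subsequence converges to a solution $f$ driven by $\mathbf X$. It is bounded in $L^1\cap L^\infty$, and hence is an $L^q$-solution for every $q>1$. The Riemann–Lebesgue lemma gives $f_0=0$. By weak lower semicontinuity, the last inequality also holds for $f_1$, so $f_1\ne0$. Taking a real or imaginary part proves the theorem. ∎
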